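\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{algorithm}{Algorithm}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{Mini-batch consensus-based optimization follows a fractional gradient flow, with polynomial cost in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyze the consensus-based optimization algorithm of [J. A. Carrillo, S. Jin, L. Li and Y. Zhu, ESAIM Control Optim. Calc. Var., 27:S5, 2021] in its fully discrete form, with finitely many particles and random mini-batches of both particles and data. We treat noise rates $\sigma$ and drift rates $\lambda$ with $\sigma^2>2\lambda$, a regime that is used in experiments but excluded by the convergence theory. We prove that the sampling error of the batches prevents the collapse of the swarm. Up to a time change in each coordinate, the swarm then follows a nonlocal gradient of order $2\lambda/\sigma^2$ of the Gibbs density. This needs neither convexity nor separability. For separable and weakly coupled non-convex functions on $\R^d$, we deduce that the global minimizer is located with $d^{2q+o(1)}$ function evaluations, where $q=(\sigma^2+2\lambda)/(\sigma^2-2\lambda)$. With cooling, the Rastrigin function is minimized to accuracy $\eps$ with $O(d^{2.35}\log(1/\eps))$ evaluations when $\lambda=1$ and $\sigma=5$. For $\sigma^2<2\lambda$, the same initial swarm stalls.
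\end{abstract}

\section{Introduction}

This paper concerns the cost of solving
\begin{equation}\label{eq:opt}
x^*=\operatorname*{argmin}_{x\in\R^d}L(x)
\end{equation}
from values of $L$ alone, when $L$ is non-convex and {\it $d$ is large}. In machine learning the target function is an average over a training set,
\begin{equation}\label{eq:ml}
L(x)=\frac1n\sum_{s=1}^n\ell_s(x),
\end{equation}
and only a few of its terms are evaluated at a time. The case $n=1$ is that of exact evaluations.

Consensus-based optimization (CBO) \cite{PTTM,CCTT} is a gradient-free method for \eqref{eq:opt}. Its particles drift at rate $\lambda$ toward their average weighted by $e^{-\beta L}$, and diffuse with an amplitude equal to $\sigma$ times their distance from that average. Carrillo, Jin, Li and Zhu \cite{CJLZ} adapted it to high dimensions by letting the noise act component-wise and by computing the average from random mini-batches. They proved convergence of the mean-field equation for well-prepared data, under dimension-free conditions that imply $2\lambda>\sigma^2$. They left open the analysis of the particle system, the effect of the two kinds of batches, and the choice of the parameters. They also noted that their successful runs on the Rastrigin function violate $2\lambda>\sigma^2$.

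Much has been proved since. Fornasier, Klock and Riedl \cite{FKR,FKRa} removed the well-preparedness condition, and Bonandin, Riedl and Veneruso \cite{BRV1} obtained strong error bounds for the discrete scheme. These results approximate the mean-field equation, assume at least $2\lambda>\sigma^2$, and give particle numbers that are exponential in $d$. At the particle level, consensus is known for common noise \cite{HJK}, and for random batches with small independent noises \cite{KHJK}. Inexact evaluations are studied in \cite{BM}.

The closest work on the dimension is \cite{BRV2}. There the mean-field equation is shown to split into independent blocks when $L$ is additively separable, which gives bounds for the full-batch scheme in terms of the size of the blocks. At fixed $\beta$ and time horizon, these bounds are described as linear in $d$ (see also \cite{FR}). However, in the statement in \cite[Section 1.1]{BRV2}, success in all of $d$ blocks requires a failure probability $O(1/d)$ per block. This makes $\beta$ at least of order $d$, and the bound on the number of particles depends exponentially on $\beta$. To our knowledge, no published result gives a polynomial bound for the algorithm of \cite{CJLZ} on the Rastrigin function.

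We prove such a bound by identifying what the algorithm does when $\sigma^2>2\lambda$. The batches turn out to drive the motion. Their sampling error keeps the swarm at a small positive width, and the multiplicative noise turns this width into power-law tails. Since the coordinates receive independent noises, a particle that is far from the others is typically far in {\it one coordinate only}. The swarm therefore scans the $d$ coordinate lines through its center. Our results are the following.
\begin{itemize}
\item For a general confining, locally Lipschitz $L$, the center follows the coordinate-wise fractional gradient of $e^{-\beta L}$ of order $2\lambda/\sigma^2$, up to time changes (Theorem \ref{thm:flow}).
\item For a class containing separable and weakly coupled functions, the minimizer is located with $d^{2q+o(1)}$ evaluations, using constant parameters and data batches of size independent of $d$ and $n$ (Theorem \ref{thm:global}). The exponent $2q$ tends to $2$ as $\sigma^2/\lambda\to\infty$.
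\item For smooth weakly coupled functions, cooling makes the cost logarithmic in the accuracy (Theorem \ref{thm:cool}).
\item The threshold $\sigma^2=2\lambda$ is sharp for this mechanism (Proposition \ref{prop:weak}).
\end{itemize}

Several ingredients have antecedents. Power-law tails of random linear recursions go back to Kesten and Goldie \cite{Kesten,Goldie}, and were found in stochastic gradient descent in \cite{GSZ,HM}. Variants of CBO add a non-vanishing noise \cite{BDP,FHKM} or stable jumps \cite{AAFH} by hand, whereas here the original algorithm generates both the noise floor and the tails. A relation between CBO and ordinary gradient descent appears in \cite{RKGF}. Nonlocal derivatives along coordinate lines, with a Gaussian kernel, are the basis of the method in \cite{ZTLZ,TDZ}.

Section \ref{sec:alg} recalls the algorithm and explains the scaling. The results are stated in Section \ref{sec:analysis} and applied in Section \ref{sec:ex}. The proofs are in the appendices.

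\section{The mini-batch Consensus Based Optimization Method}\label{sec:alg}

We study Algorithm 2.1 of \cite{CJLZ} with its option of full updates, during one pass through the particles. Let $\vec e_i$ be the coordinate vectors.

\begin{algorithm}\label{alg}
Draw $N=KM$ independent particles $X_0^j$ from a common law and divide them at random into batches $B_0,\dots,B_{K-1}$ of size $M$. For $k=0,\dots,K-1$:
\begin{enumerate}
\item Draw a uniformly random subset $A_k\subset\{1,\dots,n\}$ of size $m$, and put $\hat L_k=\frac1m\sum_{s\in A_k}\ell_s$.
\item Compute the consensus point
\[
\bar x_k=\frac{\sum_{j\in B_k}X_k^je^{-\beta\hat L_k(X_k^j)}}{\sum_{j\in B_k}e^{-\beta\hat L_k(X_k^j)}}.
\]
\item With independent standard normal variables $z^j_{k,i}$, update every particle by
\[
X^j_{k+1}=X^j_k-\lambda\gamma(X_k^j-\bar x_k)+\sigma\sqrt\gamma\sum_{i=1}^d(X^j_k-\bar x_k)_i\,z^j_{k,i}\,\vec e_i .
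\]
\end{enumerate}
\end{algorithm}

The total number of function evaluations is $N$, and the number of other operations is $O(dKN)$. We write $t_k=k\gamma$, and always take $\lambda,\sigma,\beta>0$.

When the initial law is a product measure, the algorithm has an exact reduced description. Condition on the division into batches. Let $\mathcal F_k$ be generated by $A_0,\dots,A_{k-1}$ and by the initial positions and noises of the particles in $B_0,\dots,B_{k-1}$. The points $\bar x_0,\dots,\bar x_{k-1}$ are $\mathcal F_k$-measurable. Hence, given $\mathcal F_k$, the particles in the remaining batches are independent and have a common product law. Call its mean $\mu_k$ the {\it center} of the swarm, let $\rho_{k,i}$ be its centered marginals, and put $\Delta_k=\bar x_k-\mu_k$. Then
\begin{equation}\label{eq:mean}
\mu_{k+1}=\mu_k+\lambda\gamma\Delta_k ,
\end{equation}
and $\rho_{k,i}$ is the law of $Y_k$ in the recursion
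\begin{equation}\label{eq:Y}
Y_{k+1}=\xi_kY_k-\sigma\sqrt\gamma\,\Delta_{k,i}z_k,\qquad \xi_k=1-\lambda\gamma+\sigma\sqrt\gamma z_k .
\end{equation}
In \eqref{eq:Y} the numbers $\Delta_{k,i}$ are frozen and the $z_k$ are new standard normal variables.

A formal computation, not used in the proofs, suggests the scaling. Let
\begin{equation}\label{eq:alpha}
\alpha=1+\frac{2\lambda}{\sigma^2},
\end{equation}
so that $\sigma^2>2\lambda$ means $1<\alpha<2$. If $\Delta_{k,i}$ has negligible mean and variance $h^2$, then for small $\gamma$ the recursion \eqref{eq:Y} behaves like $dY=-\lambda Y\,dt+\sigma\sqrt{Y^2+h^2}\,dW$. The stationary density of this equation is proportional to $h^\alpha(y^2+h^2)^{-(1+\alpha)/2}$. The Gibbs weights cut it off at distances of order one, and since $\alpha<2$ the resulting variance is of order $h^\alpha$. Averaging over a batch divides this variance by $M$, so consistency requires $h^2\approx h^\alpha/M$. We therefore define
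\begin{equation}\label{eq:h}
h=M^{-1/(2-\alpha)},\qquad q=\frac{\alpha}{2-\alpha}=\frac{\sigma^2+2\lambda}{\sigma^2-2\lambda},\qquad\text{so that}\quad Mh^2=h^\alpha=M^{-q}.
\end{equation}
The tails have mass of order $M^{-q}$, and they should move the center at a speed of this order.

\section{Analysis of the particle algorithm}\label{sec:analysis}

\subsection{The fractional gradient flow}

\begin{assumption}\label{ass:L}
There are a cube $Q=\{|x-x^\circ|_\infty\le R\}$ and constants $G,\kappa>0$ such that each $\ell_s$ is locally Lipschitz, $|\partial_i\ell_s(x)|\le G(1+|x-x^\circ|_\infty)$ a.e. for all $i$, and
\[
\ell_s(x+y)-\ell_s(x)\ge\kappa|y|_2^2-G|y|_1\qquad\text{for }x\in Q,\ y\in\R^d .
\]
\end{assumption}

These bounds pass to $L$ and $\hat L_k$. For $x\in Q$ and $y\in\R$, averaging over the data batch, set
\begin{equation}\label{eq:g}
W_i(x,y)=\E\,e^{-\beta(\hat L_0(x+y\vec e_i)-\hat L_0(x))},\qquad
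g_i(x)=\frac12\int_0^\infty\frac{W_i(x,y)-W_i(x,-y)}{y^\alpha}\,dy .
\end{equation}
With exact evaluations,
\[
g_i(x)=\frac{e^{\beta L(x)}}2\int_0^\infty\frac{e^{-\beta L(x+y\vec e_i)}-e^{-\beta L(x-y\vec e_i)}}{y^{1+2\lambda/\sigma^2}}\,dy .
\]
This is a positive multiple of the one-dimensional Riesz fractional gradient of $e^{-\beta L}$, of order $2\lambda/\sigma^2$, in the variable $x_i$.

Fix $\eta\in(0,1]$ and a centered law on $\R$ with finite nonzero variance, and let $\zeta\in\R^d$ have independent coordinates with this law. We choose
\begin{equation}\label{eq:par}
M\ge\max(M_0,d^{1+\eta}),\qquad\gamma=M^{1-q-\eta},\qquad K=\lceil M^{q+c_*}/\gamma\rceil,\qquad X_0^j\sim x_0+h\zeta .
\end{equation}
Here $c_*\in(0,\eta/2]$ is a constant depending only on $\alpha$ and $\eta$, which is fixed in Appendix \ref{app:flow}. For $M_0$ large, the number of evaluations satisfies
\begin{equation}\label{eq:cost}
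N=KM\le M^{2q+2\eta}.
\end{equation}

\begin{theorem}\label{thm:flow}
Let $\sigma^2>2\lambda$, let Assumption \ref{ass:L} hold, and let $x_0\in Q$ and $\nu>0$. There are $M_0$ and $C_*$, depending only on $\lambda,\sigma,\beta,\eta,\nu,G,\kappa,R$ and the law of $\zeta_1$, with the following property. Run Algorithm \ref{alg} with \eqref{eq:par}, and let $k_*=\min\{k:\mu_k\notin Q\}\wedge K$. With probability at least $1-M^{-\nu}$, we have $|\bar x_k-\mu_k|_\infty\le M^{-1/2}$ for $k<k_*$, and there are rates $v_{k,i}\ge0$ such that for every $i$
\begin{equation}\label{eq:flow}
\max_{k\le k_*}\Big|\mu_{k,i}-\mu_{0,i}-\sum_{l<k}\gamma\,v_{l,i}\,g_i(\mu_l)\Big|\le M^{-c_*},
\end{equation}
and, whenever $k_1<k_2\le k_*$ and $t_{k_2}-t_{k_1}\ge(\log M)^4$,
\begin{equation}\label{eq:rate}
M^{-q}(\log M)^{-C_*}\le\frac1{k_2-k_1}\sum_{k_1\le k<k_2}v_{k,i}\le M^{-q}(\log M)^{C_*}.
\end{equation}
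\end{theorem}

Thus the center solves $\dot\mu_i=v_i(t)g_i(\mu)$ up to a vanishing error, for much longer than the time $M^q$ on which it moves. The constants do not depend on $d$, $n$ or $m$. The lower bound in \eqref{eq:rate} rules out premature convergence: the swarm cannot stop where $g$ is bounded away from zero. Notice also that the initial swarm is concentrated near an arbitrary point $x_0$, and its support need not contain the minimizer.

\subsection{Convergence to the global minimizer}

For large $\beta$, the number $g_i(x)$ points toward the lowest value of $L$ on the whole line $x+\R\vec e_i$, whatever barriers lie in between. To reach $x^*$, it suffices that this be the right direction for the coordinates that are furthest from $x^*$.

\begin{assumption}\label{ass:D}
The cube $Q$ is centered at $x^*$, and $0<\delta\le\eps\le\min(1,R/4)$. Whenever $x\in Q$ and $|x_i-x_i^*|\ge\max(\eps,|x-x^*|_\infty-\delta)$, the vector $\vec u=\operatorname{sign}(x_i^*-x_i)\vec e_i$ satisfies
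\[
\min_{y\ge0}L(x+y\vec u)\le\min_{y\le0}L(x+y\vec u)-\delta .
\]
\end{assumption}

\begin{theorem}\label{thm:global}
Let $\sigma^2>2\lambda$, let Assumptions \ref{ass:L} and \ref{ass:D} hold, and let $|x_0-x^*|_\infty\le R/2$. There is $C_0=C_0(\alpha,G,\kappa,R)$ such that, if
\begin{equation}\label{eq:beta}
\beta\ge C_0\delta^{-1}\log(2/\delta),\qquad m\ge\min(n,C_0\beta/\delta),
\end{equation}
then Algorithm \ref{alg} with \eqref{eq:par} satisfies
\[
\Prob\big(|\bar x_{K-1}-x^*|_\infty\le3\eps\big)\ge1-M^{-\nu}.
\]
Here $M_0$ depends only on $\delta$ and the quantities listed in Theorem \ref{thm:flow}. In particular, for every $\vartheta>0$, $O(d^{2q+\vartheta})$ evaluations of single losses $\ell_s$ suffice, uniformly in $n$.
\end{theorem}

The constant $M_0$ grows rapidly with $\beta$, and hence with the required accuracy. For smooth functions, cooling removes this dependence.

\begin{assumption}\label{ass:S}
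$L\in C^2(\R^d)$, and there are constants $H$ and $\kappa_0>\varrho\ge0$ such that, for all $i$ and all $y\in\R$,
\[
L(x^*+y\vec e_i)-L(x^*)\ge\kappa_0y^2,\qquad\|\partial_{ii}L\|_\infty\le H,\qquad\sum_{i'\ne i}\|\partial_{ii'}L\|_\infty\le\varrho .
\]
\end{assumption}

The diagonal of the Hessian may change sign and be much larger than $\kappa_0$, so $L$ may have exponentially many local minima.

\begin{theorem}\label{thm:cool}
Let $\sigma^2>2\lambda$ and $n=1$, let Assumption \ref{ass:S} hold, and let $|x_0-x^*|_\infty\le r_0$ and $\nu>0$. There are $\beta_*$ and $M_0$, depending only on $\lambda,\sigma,\eta,\nu,H,\kappa_0,\varrho$ and the law of $\zeta_1$, with the following property. Take $M,\gamma,K$ as in \eqref{eq:par} and $X_0^j\sim x_0+r_0h\zeta$. Run Algorithm \ref{alg} for $IK$ steps with $IKM$ particles, starting from $\beta=\beta_*/r_0^2$ and multiplying $\beta$ by $4$ after every $K$ steps. Then
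\[
\Prob\big(|\bar x_{IK-1}-x^*|_\infty\le2^{1-I}r_0\big)\ge1-IM^{-\nu},
\]
and at most $IM^{2q+2\eta}$ evaluations are used.
\end{theorem}

These two theorems are proved in Appendices \ref{app:global} and \ref{app:cool}.

\begin{remark}
Some structural assumption is unavoidable, since minimizing a general Lipschitz function takes exponentially many evaluations. In the present regime the algorithm sees only coordinate lines. Indeed, the proof of Theorem \ref{thm:global} never uses that $x^*$ is a global minimizer: any point satisfying Assumption \ref{ass:D} attracts the swarm.
\end{remark}

\subsection{The weak noise regime}

Below the threshold a concentrated swarm stays where it starts, however long the algorithm runs. The proof is in Appendix \ref{app:weak}.

\begin{proposition}\label{prop:weak}
Let $\sigma^2<2\lambda$, let Assumption \ref{ass:L} hold, and let $X_0^j\sim x_0+h_0\zeta$ with $|x_0-x^\circ|_\infty\le R/2$. There are $M_0,\gamma_0,C$, independent of $d$, $K$ and $h_0$, such that for $M\ge M_0$, $\gamma\le\gamma_0$ and $0<r\le R/2$,
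\[
\Prob\Big(\max_{k\le K}|\mu_k-x_0|_\infty>r\Big)\le C\big(d^2h_0^2+\sqrt d\,h_0/r\big).
\]
\end{proposition}

The initial widths in \eqref{eq:par} are at most $d^{-1-\eta}$, and for such $h_0$ this bound tends to zero as $d\to\infty$.

\section{Examples}\label{sec:ex}

\subsection{Separable functions}

Let $L(x)=\sum_if_i(x_i)$, where the $f_i$ satisfy the one-dimensional Assumption \ref{ass:L} around their minimizers $x_i^*$ with common constants. Suppose that $f_i(u)\ge f_i(x_i^*)+\delta$ for $|u-x_i^*|\ge\eps$. Then Assumption \ref{ass:D} holds, as one sees by moving $x_i$ to $x_i^*$. Theorem \ref{thm:global} applies with no further condition on the number or the shape of the wells of the $f_i$. The algorithm does not use the decomposition of $L$.

\subsection{The Rastrigin function}

The function
\[
L(x)=\sum_{i=1}^d\big[(x_i-B)^2+10-10\cos(2\pi(x_i-B))\big]
\]
satisfies Assumption \ref{ass:S} with $\kappa_0=1$, $\varrho=0$ and $H=2+40\pi^2$. (The factor $1/d$ used in \cite{CJLZ} only rescales $\beta$.) For $\lambda=1$ and $\sigma=5$, the values in \cite[Section 4.1]{CJLZ}, we have $2q=54/23<2.35$. Theorem \ref{thm:cool} then gives accuracy $\eps\le1/2$ in every coordinate after
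\[
O\big(d^{2.35}\log(1/\eps)\big)
\]
evaluations, with failure probability $O(d^{-\nu}\log(1/\eps))$. The same holds after adding a non-separable term $\sum_{i<i'}a_{ii'}\sin(x_i-B)\sin(x_{i'}-B)$, for a symmetric matrix with $\sum_{i'}|a_{ii'}|\le\varrho<1$.

The initialization used in \cite{CJLZ}, uniform on $[-3,3]^d$, is also covered. Put $r_0=3+|B|$ and spend one extra batch on a first step with $\sigma=0$ and $\lambda\gamma=1-r_0h$. Given that batch, the other particles have the law of $x_0+r_0h\zeta$, with $x_0\in[-3,3]^d$ and $\zeta$ uniform.

\subsection{Training with weight decay}

Assumption \ref{ass:L} holds on every cube centered at $0$ if $\ell_s(x)=\tilde\ell_s(x)+\kappa|x|_2^2$ and the partial derivatives of $\tilde\ell_s$ are bounded. This covers the MNIST model of \cite{CJLZ} once weight decay is added. Theorem \ref{thm:flow} describes its training dynamics for every data batch size, including $m=1$. We do not claim that Assumption \ref{ass:D} holds for this model.

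\section{Conclusion}

For $\sigma^2>2\lambda$, component-wise noise and random batches together turn CBO into a fractional gradient method. This gives polynomial cost in the dimension on separable and weakly coupled non-convex problems, with a rule \eqref{eq:par}, \eqref{eq:beta} for the parameters. The following questions remain.
\begin{itemize}
\item The rates $v_{k,i}$ are determined only up to logarithmic factors, and our constant $M_0$ is far too large to be a practical guide.
\item We use full updates and evaluate each particle once. Partial updates, or many passes through a smaller population, destroy the conditional independence in Section \ref{sec:alg}.
\item Strongly coupled blocks of variables, as in \cite{BRV2}, require moves in several coordinates at once and are not covered.
\end{itemize}

\appendix

\section{Proof of Theorem \ref{thm:flow}}\label{app:flow}

The constants $C,c>0$ may change from line to line and depend only on the quantities listed in the theorem. When $c$ is an exponent of $M$, it depends only on $\alpha$ and $\eta$. None of them depends on $c_*$. We always take $M$ large. Put
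\[
\Lambda=\log(1/h),\qquad p=\alpha-1/\Lambda,\qquad U=h\Lambda^{6/(2-\alpha)} .
\]
Powers of $\Lambda$ will be absorbed into factors $M^{-c}$. From \eqref{eq:h} and \eqref{eq:par},
\begin{equation}\label{eq:rel}
\begin{gathered}
U^\alpha\le U^p\le eU^\alpha,\qquad U^\alpha/M=U^2\Lambda^{-6},\qquad\gamma/M=h^\alpha M^{-\eta},\\
\gamma+dU+MU^\alpha\le M^{-c},\qquad dU^2\le h^\alpha M^{-c}.
\end{gathered}
\end{equation}
For an interval $J$ of steps we write $\int_Ja=\gamma\sum_{k\in J}a_k$, and $|J|=\int_J1$ is its duration. We write $\rho(f)=\int f\,d\rho$, $\E_k=\E(\,\cdot\,|\mathcal F_k)$, and
\[
\mathcal Af=\tfrac{\sigma^2}2y^2f''-\lambda yf'=\tfrac{\sigma^2}{2}\big(y^2f''-(\alpha-1)yf'\big).
\]
We use Rosenthal's inequality \cite[Theorem 2.12]{HH}: martingale differences $a_k$ satisfy
\[
\E\Big|\sum a_k\Big|^r\le C_r\E\Big(\sum\E_ka_k^2\Big)^{r/2}+C_r\sum\E|a_k|^r,\qquad r\ge2 .
\]
We also use the von Bahr--Esseen inequality \cite{vBE}: independent centered variables satisfy $\E|\sum a_j|^p\le2\sum\E|a_j|^p$ for $1\le p\le2$.

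Three test functions will be needed. Fix a coordinate $i$. Assumption \ref{ass:L} gives $W_i(x,0)=1$ and, for $x,x'\in Q$,
\[
W_i+|\partial_yW_i|\le Ce^{-|y|},\qquad|W_i(x,y)-W_i(x',y)|\le Ce^{-|y|}\min(|y|,|x-x'|_1).
\]
The first test function is $\varphi_x(y)=y(W_i(x,y)-1)$. We have $|\varphi_x'|\le C\min(|y|,1)$ and $|g_i|\le C$. Since $\min(|y|,t)\le|y|^{\alpha/2}t^{1-\alpha/2}$, we also have
\begin{equation}\label{eq:holder}
|y|^{-p}|\varphi_x(y)-\varphi_{x'}(y)|+|g_i(x)-g_i(x')|\le C|x-x'|_1^{1-\alpha/2}.
\end{equation}
The second, $\phi$, is the multiple of $y^2/(1+y^2)$ with $\int_0^\infty\phi(y)y^{-1-\alpha}dy=1$. The rates in the theorem will be
\[
v_{k,i}=\lambda\rho_{k,i}(\phi).
\]
For the third, take a smooth concave nondecreasing $\chi$ with $\chi(u)=u$ on $[0,1]$ and $\chi$ constant on $[2,\infty)$. Put
\[
b_0=h/\Lambda,\qquad\psi(y)=\chi\big((y^2+b_0^2)^{\alpha/2}-b_0^\alpha\big),\qquad\psi_*=\psi(b_0)=(2^{\alpha/2}-1)h^\alpha\Lambda^{-\alpha}.
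\]
The function $\psi$ is nondecreasing in $|y|$, and $\psi\le2|y|^p$.

Call a product law {\it admissible} if each of its centered marginals $\rho$ satisfies
\[
\rho(|y|^p)\le U^p/4,\qquad\rho(\psi)\ge\psi_*/4 .
\]
The law of $x_0+h\zeta$ is admissible, because for it $\rho(|y|^p)\le Ch^p$ and $\rho(\psi)\ge ch^\alpha$. We prove the theorem for every admissible initial law with mean in $Q$, after two lemmas.

The first lemma describes a single batch. For $j\in B_k$ let $Y^j=X_k^j-\mu_k$ and $w_j=e^{-\beta(\hat L_k(X_k^j)-\hat L_k(\mu_k))}$. Then $\Delta_{k,i}=D_k/S_k$, where
\[
S_k=\frac1M\sum_{j\in B_k}w_j,\qquad D_k=\frac1M\sum_{j\in B_k}w_jY_i^j .
\]
Put also $\mathcal R_k=|D_k|\min(|S_k-1|,1)$.

\begin{lemma}\label{lem:batch}
Suppose that $\mu_k\in Q$ and $\rho_{k,i'}(|y|^p)\le U^p$ for all $i'$. Then, for every $r\ge2$,
\begin{gather}
\Prob(|S_k-1|>\tfrac12\,|\,\mathcal F_k)\le C_rM^{-r},\qquad\E_k|D_k|^r\le C_rM^{1-r}U^\alpha,\label{eq:b1}\\
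\E_k|D_k|\le hM^{-c},\qquad|\E_kD_k-\rho_{k,i}(\varphi_{\mu_k})|+\E_k\mathcal R_k\le h^\alpha M^{-c},\label{eq:b2}\\
c\,\rho_{k,i}(1\le|y|\le3)\le M\E_kD_k^2\le C\rho_{k,i}(\phi)+h^\alpha M^{-c}.\label{eq:b3}
\end{gather}
\end{lemma}

\begin{proof}
Condition also on $A_k$, so that the pairs $(Y^j,w_j)$ are independent copies of a pair $(Y,w)$. All bounds below are uniform in $A_k$. Let $\tilde w$ be the weight of the point $\mu_k+Y_i\vec e_i$, and let
\[
P=\prod_{i'=1}^d\max\big(1,e^{\beta(G|Y_{i'}|-\kappa Y_{i'}^2)}\big).
\]
Assumption \ref{ass:L} gives $w\le P$ and
\begin{equation}\label{eq:w}
w+\tilde w\le Ce^{-2|Y_i|}P,\qquad|w-1|\le C|Y|_1P,\qquad|w-\tilde w|\le CP\sum_{i'\ne i}|Y_{i'}| .
\end{equation}
The last two bounds are trivial when the $\ell^1$ norm on their right exceeds $1$. Otherwise they follow from the derivative bound and $|e^a-e^{a'}|\le\max(e^a,e^{a'})|a-a'|$.

Each factor of $P$ is at most $1+C\min(|Y_{i'}|,1)$, and $\E|Y|_1\le dU\le1$. By independence of the coordinates,
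\begin{equation}\label{eq:P}
\E[FP^r]\le C_r\E F\qquad\text{for every $F\ge0$ depending on at most two coordinates.}
\end{equation}
From \eqref{eq:w} and \eqref{eq:P} we obtain
\begin{gather*}
\E w^r\le C_r,\qquad\E|w-1|\le CdU,\qquad\E|wY_i|\le CU,\qquad\E|wY_i|^r\le C_rU^p\quad(r\ge p),\\
\E|Y_i(w-\tilde w)|\le CdU^2,\qquad\E|wY_i(w-1)|\le C(U^p+dU^2).
\end{gather*}
Since $\E Y_i=0$ and $|\tilde w-1|\le C\min(|Y_i|,1)$, it follows that
\begin{equation}\label{eq:bias}
\E[wY_i]=\E[Y_i(\tilde w-1)]+O(dU^2)=O(U^\alpha).
\end{equation}

Rosenthal's inequality and $MU^\alpha\le1$ now give the moment bound in \eqref{eq:b1}. Together with Markov's inequality and $|\E w-1|\le1/4$, Rosenthal's inequality also gives the tail bound. By von Bahr--Esseen, $\E|D_k|\le CU^\alpha+CM^{1/p-1}U\le hM^{-c}$. The average of $\E[Y_i(\tilde w-1)]$ over $A_k$ is $\rho_{k,i}(\varphi_{\mu_k})$. Separating the diagonal terms in $|D_k||S_k-1|$ gives
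\[
\E\mathcal R_k\le M^{-1}\E|wY_i(w-1)|+\E|wY_i|\,\E|w-1|\le h^\alpha M^{-c}.
\]
This proves \eqref{eq:b2}.

Finally, $M\E D_k^2=\E[w^2Y_i^2]+(M-1)(\E[wY_i])^2$. The upper bound in \eqref{eq:b3} follows from \eqref{eq:w}--\eqref{eq:bias}. For the lower bound, note that $w\ge c$ when $|Y_i|\le3$ and $\sum_{i'\ne i}|Y_{i'}|\le1$. The latter event is independent of $Y_i$ and has probability at least $1/2$.
\end{proof}

The second lemma says that moments of order just below $\alpha$ contract.

\begin{lemma}\label{lem:contr}
Let $b>0$ and $\jb Z=(|Z|^2+b^2)^{1/2}$. Let $Z_k$, with values in $\R$ or $\R^2$, satisfy
\[
Z_{k+1}=\xi_kZ_k+\sigma\sqrt\gamma z_kF_k,\qquad|F_k|\le f_k\jb{Z_k},
\]
where $z_k$ is independent of $(Z_k,F_k)$. Suppose that the $f_k$ are deterministic and that $\int_Jf^2\le\Lambda^{-3}$ whenever $|J|\le1$. Then
\[
\E|Z_k|^p\le2e^{-ct_k/\Lambda}\E|Z_0|^p+C\Lambda b^p .
\]
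\end{lemma}

\begin{proof}
If $|\nabla^j\Phi(Z)|\le C\jb Z^{p-j}$ for $0\le j\le3$, then for all increments $a$,
\begin{equation}\label{eq:taylor}
\big|\Phi(Z+a)-\Phi(Z)-\nabla\Phi(Z)\cdot a-\tfrac12\nabla^2\Phi(Z)(a,a)\big|\le C\jb Z^{p-3}|a|^3 .
\end{equation}
For $|a|\le\jb Z/2$ this is Taylor's theorem, and otherwise each term on the left obeys the bound.

Take $\Phi=\jb Z^p$ and put $\tau=|Z|^2/\jb Z^2$. In the expected increment, the terms of order $\gamma$ that do not contain $F_k$ add up to
\begin{equation}\label{eq:gen}
\gamma\frac{p\sigma^2}2\jb Z^p\,\tau\big[(p-\alpha)+(2-p)(1-\tau)\big]\le-\frac{c\gamma}\Lambda\jb Z^p+C\gamma b^p ,
\end{equation}
where we used $(1-\tau)\jb Z^p\le b^p$. Since $\sqrt\gamma f_k\le1$, all other terms are bounded by $C\gamma(\sqrt\gamma+f_k+f_k^2)\jb Z^p$. Hence
\[
\E\jb{Z_{k+1}}^p\le\big(1-c\gamma/\Lambda+C\gamma(f_k+f_k^2)\big)\E\jb{Z_k}^p+C\gamma b^p .
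\]
By Cauchy--Schwarz, $\int_J(f+f^2)\le C(1+|J|)\Lambda^{-3/2}$ for every $J$. The product of the factors over $J$ is therefore at most $2e^{-c|J|/\Lambda}$. Iterate, and use $\jb Z^p\le|Z|^p+b^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
We omit the coordinate index $i$ from $\Delta_{k,i}$, $\rho_{k,i}$ and $v_{k,i}$.

\medskip\noindent{\bf Step 1: the good event.}
Define the stopping time
\[
k_\dagger=k_*\wedge\min\{k:\max_{i'}\rho_{k,i'}(|y|^p)>U^p\}.
\]
Let $a_k$ be one of $D_k$, $|D_k|$, $MD_k^2$, $\mathcal R_k$, multiplied by $\one_{\{k<k_\dagger\}}$. It is $\mathcal F_{k+1}$-measurable, and \eqref{eq:b1} gives $\E_k|a_k|^r\le C_rM^{1-r}U^\alpha$ for $r\ge2$. For $|J|\le1$, Rosenthal's inequality and \eqref{eq:rel} yield
\[
\E\Big|\int_J(a_k-\E_ka_k)\Big|^r\le C_r\Big(\frac{\gamma U^\alpha}M\Big)^{r/2}+C_r\Big(\frac\gamma M\Big)^{r-1}U^\alpha\le C_r\big(U^\alpha M^{-\eta/2}\big)^r .
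\]
There are at most $dK^2\le M^C$ pairs $(i,J)$. Take $r$ large and apply Markov's inequality. With probability at least $1-M^{-\nu}$, all these sums are at most $h^\alpha M^{-\eta/4}$ in absolute value, and $|S_k-1|\le1/2$ for all $k<k_\dagger$. The rest of the proof is deterministic on this event.

For $k<k_\dagger$ we have $|D_k|/2\le|\Delta_k|\le2|D_k|$ and $|\Delta_k-D_k|\le2\mathcal R_k$. Lemma \ref{lem:batch} then shows that, for $J\subset[0,k_\dagger)$ with $|J|\le1$,
\begin{gather}
\int_J\Delta^2\le U^2\Lambda^{-5},\qquad\int_J|\Delta|\le hM^{-c},\qquad\max_{k\in J}\gamma\Delta_k^2\le h^2M^{-c},\label{eq:G1}\\
\Big|\int_J\big(\Delta_k-\rho_k(\varphi_{\mu_k})\big)\Big|+M\Big|\int_J(D_k^2-\E_kD_k^2)\Big|\le h^\alpha M^{-c}.\label{eq:G2}
\end{gather}
The third bound in \eqref{eq:G1} comes from intervals consisting of one step. It implies $|\Delta_k|\le h/\sqrt\gamma=M^{-1+\eta/2}\le M^{-1/2}$. On longer intervals the bounds on sums hold with an extra factor $C|J|$.

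\medskip\noindent{\bf Step 2: the swarm does not spread.}
Apply Lemma \ref{lem:contr} to \eqref{eq:Y} with $b=U/\Lambda$ and $f_k=|\Delta_k|/b$. For $k\le k_\dagger$ we get
\begin{equation}\label{eq:upper}
\rho_k(|y|^p)\le\big(\tfrac12e^{-ct_k/\Lambda}+C\Lambda^{1-p}\big)U^p<U^p .
\end{equation}
Hence $k_\dagger=k_*$. Since $\phi\le C|y|^p$, we have $v_k\le CU^p$, which gives the upper bound in \eqref{eq:rate}. From now on all intervals lie in $[0,k_*)$.

\medskip\noindent{\bf Step 3: the swarm does not collapse.}
Let $u_k=\rho_k(\psi)$, and use $\jb y$ with $b=b_0$. The function $\psi$ equals $\jb y^\alpha-b_0^\alpha$ for $|y|\le1$, is constant for $|y|\ge3$, and satisfies the hypothesis of \eqref{eq:taylor}. Thus \eqref{eq:Y} and \eqref{eq:upper} give
\begin{equation}\label{eq:u}
u_{k+1}-u_k=\gamma\rho_k(\mathcal A\psi)+\frac{\sigma^2}2\gamma\Delta_k^2\rho_k(\psi'')+\gamma\,O\big(\sqrt\gamma U^p+|\Delta_k|U^{p-1}+\sqrt\gamma|\Delta_k|^3b_0^{p-3}\big).
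\end{equation}
By \eqref{eq:G1}, the sum of the error terms over $J$ is at most $(1+|J|)h^\alpha M^{-c}$.

The expression on the left of \eqref{eq:gen}, with $\alpha$ in place of $p$, shows that $\mathcal A\jb y^\alpha\ge0$. Also $(\jb y^\alpha)''\ge\alpha(\alpha-1)\jb y^{\alpha-2}$ and $b_0^{\alpha-2}=M\Lambda^{2-\alpha}$. Therefore
\[
\mathcal A\psi\ge-C\one_{\{1\le|y|\le3\}},\qquad\psi''\ge cM\Lambda^{2-\alpha}\one_{\{|y|\le b_0\}}-C .
\]
In particular, at every step,
\begin{equation}\label{eq:onestep}
u_{k+1}\ge u_k-h^\alpha M^{-c}.
\end{equation}
If $u_k\le\psi_*/2$, Markov's inequality gives $\rho_k(|y|\le b_0)\ge1/2$. The second term in \eqref{eq:u} is then at least $c\Lambda^{2-\alpha}\gamma MD_k^2$. The first term is at least $-C\gamma M\E_kD_k^2$, by \eqref{eq:b3}. Since $\Lambda^{2-\alpha}\to\infty$, the gain dominates the loss after summation, by \eqref{eq:G2}. So if $u_k\le\psi_*/2$ throughout $J=[k_1,k_2)$ and $|J|\le3\Lambda^3$, then
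\begin{equation}\label{eq:gain}
u_{k_2}-u_{k_1}\ge M\int_JD^2-h^\alpha M^{-c}.
\end{equation}

Now let $J=[k_1,k_2)$ satisfy $\Lambda^3\le|J|\le3\Lambda^3$ and $u_{k_1}\ge\psi_*/4$. We claim that
\begin{equation}\label{eq:block}
\int_JD^2\ge h^2\Lambda^{-10}\qquad\text{and}\qquad u_{k_2}\ge\psi_*/4 .
\end{equation}
If $u_k>\psi_*/2$ for some $k\in[k_1,k_2]$, apply \eqref{eq:onestep} and \eqref{eq:gain} from the last such $k$ to get $u_{k_2}\ge\psi_*/4$. Otherwise \eqref{eq:gain} applies to all of $J$. In both cases $u_{k_2}\ge\psi_*/8$.

Suppose that the first inequality in \eqref{eq:block} fails. Then Lemma \ref{lem:contr} applies on $J$ with $b=h\Lambda^{-3}$ and $f_k=|\Delta_k|/b$, and gives
\[
u_{k_2}\le2\rho_{k_2}(|y|^p)\le4e^{-c\Lambda^2}U^p+Ch^\alpha\Lambda^{1-3p}.
\]
This is less than $\psi_*/8$ because $3p-1>2>\alpha$, a contradiction. So the first inequality holds. In the case where \eqref{eq:gain} applies to all of $J$, it yields $u_{k_2}\ge u_{k_1}$. This proves \eqref{eq:block}.

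Any interval $[0,k)$ with $t_k\ge\Lambda^3$ can be divided into intervals of the above durations. By induction,
\begin{equation}\label{eq:lower}
\rho_k(\psi)\ge\psi_*/4\qquad\text{for }t_k\ge\Lambda^3,\ k\le k_* .
\end{equation}
Consequently, an interval $J$ with $|J|\ge(\log M)^4$ contains at least $c|J|\Lambda^{-3}$ disjoint intervals on which \eqref{eq:block} holds. By \eqref{eq:b3} and \eqref{eq:G2},
\[
\int_Jv\ge cM\int_JD^2-|J|h^\alpha M^{-c}\ge c|J|h^\alpha\Lambda^{-13}.
\]
This is the lower bound in \eqref{eq:rate}.

\medskip\noindent{\bf Step 4: the tails are symmetric.}
By \eqref{eq:G1} there is $\theta=M^{-c}$ such that $\int_J|\Delta|\le h\theta^3$ for $|J|\le1$. Let $s_k=\one_{\{|\Delta_k|>h\}}$. For such $J$,
\[
\int_Js\le\theta^3,\qquad\int_J(1-s)\Delta^2\le h^2\theta^3 .
\]
Thus the steps with $s_k=1$ are rare, and the other steps supply little noise. We reflect the noise at the rare steps. Let $Y_k$ solve \eqref{eq:Y}, and let $Y_k'$ solve it with $Y_0'=Y_0$ and with $z_k$ replaced by $(-1)^{s_k}z_k$. Both have law $\rho_k$, and
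\[
Y_{k+1}+Y_{k+1}'=\xi_k(Y_k+Y_k')-2\sigma\sqrt\gamma z_k\big((1-s_k)\Delta_k+s_kY_k'\big).
\]
Put $Z_k=(Y_k,(Y_k+Y_k')/\theta)$, so that $|Y_k'|\le2|Z_k|$. Lemma \ref{lem:contr} applies with $b=U$ and
\[
f_k=\frac{|\Delta_k|}U+\frac{2(1-s_k)|\Delta_k|}{\theta U}+\frac{4s_k}\theta,
\]
because $\int_Jf^2\le3(\Lambda^{-5}+20\theta)\le\Lambda^{-3}$. For $t_k\ge\Lambda^3$ it gives $\E|Y_k+Y_k'|^p\le C\Lambda\theta^pU^p$.

Let $\varphi_x^{\rm o}$ and $\varphi_x^{\rm e}$ be the odd and even parts of $\varphi_x$. Since $|(\varphi_x^{\rm o})'|\le C|y|^{p-1}$, H\"older's inequality gives, for $t_k\ge\Lambda^3$ and all $x\in Q$,
\begin{equation}\label{eq:odd}
2|\rho_k(\varphi_x^{\rm o})|=\big|\E[\varphi_x^{\rm o}(Y_k)-\varphi_x^{\rm o}(-Y_k')]\big|\le CU^{p-1}\big(\E|Y_k+Y_k'|^p\big)^{1/p}\le h^\alpha M^{-c}.
\end{equation}

\medskip\noindent{\bf Step 5: the tails follow a power law.}
Fix $x\in Q$ and put $f=\varphi_x^{\rm e}-g_i(x)\phi$. This function is even, and $|f|+|yf'|\le C\min(y^2,1)$. By \eqref{eq:g}, $\int_0^\infty f(y)y^{-1-\alpha}dy=0$. Define an even function $\Psi$ by $\Psi(0)=0$ and
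\[
\Psi'(y)=\frac2{\sigma^2}y^{\alpha-1}\int_0^y\frac{f(u)}{u^{1+\alpha}}\,du=-\frac2{\sigma^2}y^{\alpha-1}\int_y^\infty\frac{f(u)}{u^{1+\alpha}}\,du,\qquad y>0 .
\]
Then $\mathcal A\Psi=f$. The two formulas bound $\Psi'$, and the equation then bounds the next two derivatives:
\[
|y\Psi'|+|y^2\Psi''|+|y^3\Psi'''|\le C\min(y^2,1)\quad\text{a.e.}
\]
In particular, $\Psi'$ is Lipschitz and $|\Psi|\le C\min(y^2,|y|)\le C|y|^p$.

The second-order Taylor remainder of $\xi\mapsto\Psi(\xi y)$ at $\xi=1$ is at most $C|\xi-1|^3|y|^p$. For $|\xi-1|\le1/2$ this follows from the bound on $\Psi'''$, and otherwise it holds term by term. Hence $\E\Psi(\xi_ky)=\Psi(y)+\gamma f(y)+O(\gamma^{3/2}|y|^p)$. As $\Psi'$ is Lipschitz, $|\E[z_k\Psi'(\xi_ky)]|\le C\sqrt\gamma|y|$, and so
\[
\big|\E\Psi(\xi_ky-\sigma\sqrt\gamma\Delta_kz_k)-\E\Psi(\xi_ky)\big|\le C\gamma(|y||\Delta_k|+\Delta_k^2).
\]
Integrating against $\rho_k$ gives
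\[
\rho_{k+1}(\Psi)-\rho_k(\Psi)=\gamma\rho_k(f)+\gamma\,O(\sqrt\gamma U^p+U|\Delta_k|+\Delta_k^2).
\]
Sum this over $J$ and use \eqref{eq:G1} and \eqref{eq:odd}. If $J$ starts after time $\Lambda^3$, we obtain
\begin{equation}\label{eq:shape}
\Big|\int_J\big(\rho_k(\varphi_x)-g_i(x)\rho_k(\phi)\big)\Big|\le CU^p+(1+|J|)h^\alpha M^{-c}.
\end{equation}

\medskip\noindent{\bf Step 6: conclusion.}
Let $T=h^{-(\alpha-1)/2}$. Let $J=[k_1,k_2)$ start after time $\Lambda^3$, with $|J|\le T$, and put $x=\mu_{k_1}$. By \eqref{eq:mean}, \eqref{eq:G1} and $dh\le h^{\alpha-1}$, we have $|\mu_k-x|_1\le h^{(\alpha-1)/2}$ on $J$. So \eqref{eq:holder} allows us to replace $x$ by $\mu_k$ in \eqref{eq:shape}. With \eqref{eq:G2}, this gives
\[
\Big|\mu_{k_2,i}-\mu_{k_1,i}-\int_Jv_kg_i(\mu_k)\Big|\le CU^p+Th^\alpha M^{-c}\le Th^\alpha M^{-c_1}
\]
for some $c_1=c_1(\alpha,\eta)\in(0,1)$. Before time $\Lambda^3$, both the displacement and the sum are at most $C\Lambda^3U^p$, by \eqref{eq:G2} and \eqref{eq:upper}. The rest of $[0,k)$ splits into at most $CM^{q+c_*}/T$ intervals $J$ as above. The total error is thus at most $CM^{c_*-c_1}$. Choosing $c_*=\min(c_1/3,\eta/2)$ proves \eqref{eq:flow}.
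\end{proof}

\section{Proof of Theorem \ref{thm:global}}\label{app:global}

We first determine the sign of $g_i$.

\begin{lemma}\label{lem:sign}
Let Assumption \ref{ass:L} and \eqref{eq:beta} hold, with $C_0$ large and $\delta\le1$. Let $x\in Q$ and $F(y)=L(x+y\vec e_i)-L(x)$. If $\min_{y\ge0}F\le\min_{y\le0}F-\delta$, then $g_i(x)\ge1$. If the same holds with the half-lines exchanged, then $g_i(x)\le-1$.
\end{lemma}

\begin{proof}
In this proof the constants depend only on $\alpha,G,\kappa,R$. Let $R_1=G/\kappa$. Each function $\ell_s(x+y\vec e_i)-\ell_s(x)$ is nonnegative for $|y|\ge R_1$ and $C$-Lipschitz for $|y|\le R_1+1$. Hence $W(y)=W_i(x,y)$ satisfies $W\le1$ for $|y|\ge R_1$, and $|W-1|\le C\beta|y|$ for $|y|\le1/\beta$.

By \cite[Theorem 4 and (4.16)]{Hoeffding}, the average $a$ of $m$ numbers drawn without replacement from a list in $[-C,C]$ satisfies $\E e^{t(a-\E a)}\le e^{t^2C^2/(2m)}$. With Jensen's inequality and \eqref{eq:beta}, this gives
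\[
e^{-\beta F(y)}\le W(y)\le e^{-\beta F(y)+\beta\delta/4},\qquad|y|\le R_1+1 .
\]
For $m=n$ these bounds are trivial.

Put $\Gamma=-\min_{y\le0}F\ge0$, so that $W(y)\le e^{\beta(\Gamma+\delta/4)}$ for all $y\le0$. There is $y_0\in[c\delta,R_1]$ with $F(y_0)\le-\Gamma-\delta$. Then $y_0\ge1/\beta$, and $F\le-\Gamma-3\delta/4$ on $[y_0,y_0+c\delta]$. Splitting the integral \eqref{eq:g} at $1/\beta$, we find
\[
2g_i(x)\ge e^{\beta(\Gamma+\delta/4)}\big(c\delta e^{\beta\delta/2}-C\beta^{\alpha-1}\big)\ge2
\]
if $C_0$ is large. The other case is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
We allow any admissible initial law with mean $x_0$. Translate so that $x^*=0$, and work on the event of Theorem \ref{thm:flow}. Take $M$ so large that $2M^{-c_*}$ and the steps $|\mu_{k+1}-\mu_k|_\infty$, $k<k_*$, are at most $\delta/16$. Put $T_1=M^q(\log M)^{C_*}$.

Let $r\in[\eps+\delta,R/2]$, and suppose that $k_0\le k_*$ and $|\mu_{k_0}|_\infty\le r$. We claim that $k_*=K$ and
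\begin{equation}\label{eq:shrink}
|\mu_k|_\infty\le r-\delta/4\qquad\text{whenever }t_k\ge t_{k_0}+T_1,\ k\le K .
\end{equation}
Let $k_1$ be the first $k\ge k_0$ with $|\mu_k|_\infty>r+\delta/2$, or $K$ if there is none. Then $k_1\le k_*$. Suppose that $\mu_{k,i}\ge r-\delta/2$ for some $k\in[k_0,k_1]$. Let $l\ge k_0$ be the smallest index such that this inequality holds throughout $[l,k]$. On $[l,k)$, Assumption \ref{ass:D} and Lemma \ref{lem:sign} give $g_i\le-1$. By \eqref{eq:flow},
\[
\mu_{k,i}\le\mu_{l,i}-\int_{[l,k)}v_{\cdot,i}+\delta/16 .
\]
If $l>k_0$, then $\mu_{l,i}\le r-\delta/2+\delta/16$, and so $\mu_{k,i}\le r-\delta/4$. If $l=k_0$, then $\mu_{k,i}\le r+\delta/16$. In this case, once $t_k\ge t_{k_0}+T_1$, the integral is at least $1$ by \eqref{eq:rate}, and again $\mu_{k,i}\le r-\delta/4$. Negative coordinates are treated in the same way. The level $r+\delta/2$ is therefore never exceeded, and the claim follows.

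Apply \eqref{eq:shrink} with $r=R/2$, $R/2-\delta/4,\dots$, as long as $r\ge\eps+\delta$. This takes time $O(RT_1/\delta)$, which is less than $t_{K-1}$ for large $M$. Hence
\begin{equation}\label{eq:end}
|\mu_{K-1}|_\infty\le2\eps,\qquad|\mu_K|_\infty\le2\eps ,
\end{equation}
and $|\bar x_{K-1}|_\infty\le2\eps+M^{-1/2}\le3\eps$. The count of evaluations follows from \eqref{eq:cost}, on taking $\eta$ small and $M,m$ as small as allowed.
\end{proof}

\section{Proof of Theorem \ref{thm:cool}}\label{app:cool}

\begin{proof}
Normalize $x^*=0$ and $L(0)=0$. We first verify Assumptions \ref{ass:L} and \ref{ass:D} with $R=2$ and $\eps=1/4$. The growth condition gives $\nabla L(0)=0$, so $|\partial_iL(x)|\le(H+\varrho)|x|_\infty$. Changing the coordinates from $0$ to $y_i$ one at a time, we get
\[
L(y)\ge\sum_iL(y_i\vec e_i)-\sum_{i'<i}\|\partial_{ii'}L\|_\infty|y_i||y_{i'}|\ge(\kappa_0-\varrho/2)|y|_2^2 .
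\]
In particular, $0$ is the unique global minimizer. Moreover $|L(x+y)-L(x)-L(y)|\le(H+\varrho)|x|_\infty|y|_1$. Thus Assumption \ref{ass:L} holds with $\kappa=\kappa_0/2$ and $G=2(H+\varrho)$.

Let $|x_i|\ge\max(1/4,|x|_\infty-\delta)$, and let $x^u$ be $x$ with its $i$th coordinate replaced by $u$. For $|u|\ge|x_i|$,
\[
L(x^u)-L(x^0)\ge\kappa_0u^2-\varrho|x|_\infty|u|\ge|u|\big((\kappa_0-\varrho)|u|-\varrho\delta\big)\ge\delta,
\]
provided $\delta=\delta(\kappa_0,\varrho)$ is small. This gives Assumption \ref{ass:D}. Choose $\beta_*$ according to \eqref{eq:beta}.

Let $r_\iota=2^{-\iota}r_0$ for $0\le\iota<I$. In the variable $x/r_\iota$, the steps $\iota K\le k<(\iota+1)K$ are those of Algorithm \ref{alg} with parameter $\beta_*$ for the function $r_\iota^{-2}L(r_\iota\,\cdot)$. This function satisfies Assumption \ref{ass:S} with the same constants.

Suppose that, given $\mathcal F_{\iota K}$, the law of the unused particles in this variable is admissible and has mean in $[-1,1]^d$. This is true for $\iota=0$. With conditional probability at least $1-M^{-\nu}$, the bounds \eqref{eq:end}, \eqref{eq:upper} and \eqref{eq:lower} hold for this stage. At its end the mean then lies in $[-1/2,1/2]^d$, and each centered marginal satisfies $\rho(|y|^p)\le U^p/16$ and $\rho(\psi)\ge\psi_*/4$.

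Passing to the next variable doubles all lengths. Since $2^p\le4$ and $\psi(2y)\ge\psi(y)$, the hypothesis holds for the next stage. So all $I$ stages succeed with probability at least $1-IM^{-\nu}$, and the last consensus point is then within $3r_{I-1}/4$ of $0$.
\end{proof}

\section{Proof of Proposition \ref{prop:weak}}\label{app:weak}

\begin{proof}
Let $V_k=\sum_i\rho_{k,i}(y^2)$, so that $V_0\le Cdh_0^2$. By \eqref{eq:Y},
\begin{equation}\label{eq:V}
V_{k+1}=\big((1-\lambda\gamma)^2+\sigma^2\gamma\big)V_k+\sigma^2\gamma|\Delta_k|_2^2 .
\end{equation}
Fix a small constant $\theta\in(0,1)$. Let $\tau$ be the first $k$ with $\mu_k\notin Q$ or $dV_k>\theta^2$, or $K$ if there is none.

For $k<\tau$ we use the notation and conditioning of Lemma \ref{lem:batch}. Since $\E|Y|_1\le\sqrt{dV_k}\le\theta$, the bounds \eqref{eq:w} and \eqref{eq:P} remain valid. They give $\E w^4\le C$, $\E(w-1)^2\le C\theta$ and $\E[w^2Y_i^2]\le C\rho_{k,i}(y^2)$. As $\E[wY_i]=\E[(w-1)Y_i]$, Cauchy--Schwarz yields
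\[
\E_kD_k^2\le C(\theta+1/M)\rho_{k,i}(y^2).
\]
If $S_k\ge1/2$, then $\Delta_{k,i}^2\le4D_k^2$. Otherwise we use $\Delta_{k,i}^2\le\sum_j(Y_i^j)^2$. For each $j$, the event $S_k<1/2$ implies $\sum_{j'\ne j}w_{j'}<M/2$. Given $A_k$, the latter event is independent of $Y^j$, and for small $\theta$ its probability is at most $CM^{-2}$ by the fourth moment bound. Altogether,
\[
\E_k|\Delta_k|_2^2\le C(\theta+1/M)V_k\qquad\text{for }k<\tau .
\]

Because $\sigma^2<2\lambda$, we can choose $\theta$, $1/M_0$ and $\gamma_0$ so small that \eqref{eq:V} gives $\E_kV_{k+1}\le(1-c\gamma)V_k$ for $k<\tau$. Hence $\E V_\tau\le V_0$, and $\Prob(dV_\tau>\theta^2)\le Cd^2h_0^2$. Moreover,
\[
\E\sum_{k<\tau}\lambda\gamma|\Delta_k|_2\le C\gamma\sum_{k\ge0}(1-c\gamma)^{k/2}V_0^{1/2}\le C\sqrt d\,h_0 .
\]
If this sum is at most $r$ and $dV_\tau\le\theta^2$, then $\tau=K$ and the center stays within distance $r$ of $x_0$. Markov's inequality completes the proof.
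\end{proof}

\end{document}
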